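\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}
\def\Oscr{{\mathcal O}}\def\Mscr{{\mathcal M}}\def\Nscr{{\mathcal N}}
\def\Pscr{{\mathcal P}}\def\Zscr{{\mathcal Z}}\def\Tscr{{\mathcal T}}
\def\Kscr{{\mathcal K}}
\def\PP{{\mathbb P}}\def\DD{{\mathbb D}}\def\FF{{\mathbb F}}
\def\Rep{\operatorname{Rep}}\def\Gl{\operatorname{Gl}}
\def\tr{\operatorname{tr}}\def\Spec{\operatorname{Spec}}
\def\Frac{\operatorname{Frac}}\def\ord{\operatorname{ord}}
\def\Der{\operatorname{Der}}\def\Pic{\operatorname{Pic}}
\def\r{\rightarrow}
\def\ldb{\mathopen{\{\!\!\{}}\def\rdb{\mathclose{\}\!\!\}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}

\title{Double Poisson algebras and projective Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
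We study which Poisson varieties arise from non-commutative Poisson geometry. We prove that every Poisson subvariety of a moduli space of representations of a finitely generated double Poisson or double quasi-Poisson algebra has, after normalization, a projective Poisson compactification. If it is generically symplectic then it is uniruled. Nothing is assumed about the relations of the algebra or the degree of the bracket.

For double Poisson algebras the symplectic forms are moreover exact modulo almost all primes. As an application we show that the symplectic surfaces which occur are, birationally, precisely the cotangent bundles of curves.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic zero. Let us begin with the smallest instance of our problem. Any $f\in k[x,y]$ defines a Poisson bracket on the plane by
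\begin{equation}\label{plane}
\{x,y\}=f(x,y).
\end{equation}
For $f=1$ this bracket is induced by a double Poisson bracket on $k\langle x,y\rangle$ in the sense of Van den Bergh \cite{VdB}, and hence it has an analogue for pairs of matrices of any size. For $f=1+xy$ it is induced by the double quasi-Poisson bracket which he attached to the quiver with one loop, in order to treat the multiplicative preprojective algebras of \cite{CBS}. One may hope to reach other $f$ by using more generators, arbitrary relations and representations of higher dimension. This turns out to be impossible, even birationally.

\begin{theorem}\label{thm-plane}
Let $f\neq 0$ be square free, and assume that the closure of $\{f=0\}$ in $\PP^2$ is smooth and transverse to the line at infinity. Then \eqref{plane} is induced by a finitely generated double Poisson algebra if and only if $\deg f\le 1$. If $\deg f\geq 4$ it is not induced by a finitely generated double quasi-Poisson algebra either.
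\end{theorem}

We now turn to the general situation. Let $A$ be a finitely generated algebra with a double Poisson or double quasi-Poisson bracket $\ldb-,-\rdb:A\times A\r A\otimes A$. The formula
\begin{equation}\label{entries}
\{a_{ij},b_{uv}\}=\ldb a,b\rdb'_{uj}\ldb a,b\rdb''_{iv}
\end{equation}
defines a biderivation on $\Oscr(\Rep(A,N))$, and a Poisson bracket on the moduli space
\[
\Mscr(A,N)=\Spec \Oscr(\Rep(A,N))^{\Gl_N}
\]
(see \cite[\S7]{VdB} and \cite{CB}). A \emph{Poisson subvariety} is a closed subvariety defined by a prime Poisson ideal. A Poisson variety is \emph{induced} by $A$ if it is isomorphic to a Poisson subvariety of some $\Mscr(A,N)$. This covers the irreducible components of the moduli spaces and of their (quasi-)Hamiltonian reductions. In the double Poisson case the Poisson subvarieties of $\Rep(A,N)$ itself are also covered, since $\Rep(A,N)=\Mscr(A\ast M_N(k),N)$, where the second factor has the zero bracket.

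Double brackets were introduced to produce Poisson varieties, and it is natural to ask which ones they produce. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $X$ be induced by a finitely generated double Poisson or double quasi-Poisson algebra. Then there is a normal projective Poisson variety $\bar X$ in which the normalization of $X$, with its Poisson bracket, is the complement of an ample divisor.
\end{theorem}

A bracket of degree at most two in a set of affine coordinates extends to the projective closure, but one of higher degree usually has poles at infinity. The theorem says that the double Jacobi identity always allows these poles to be removed. The compactification has a further property (Proposition \ref{prop-forms}) which gives our second result. We call $X$ \emph{generically symplectic} if it has positive dimension and its bracket is non-degenerate at the general point.

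\begin{theorem}\label{thm-uniruled}
If $X$ is as in Theorem \ref{thm-main} and is generically symplectic, then $X$ is uniruled.
\end{theorem}

In particular no open subset of a K3 surface, or of any other smooth projective symplectic variety, is induced. The next result separates double Poisson from double quasi-Poisson algebras (see \S\ref{sec-modp} for the terminology).

\begin{theorem}\label{thm-modp}
Let $X$ be generically symplectic and induced by a finitely generated double Poisson algebra. Then its symplectic form is exact modulo almost all primes.
\end{theorem}

For example $dx\wedge dy/(1+xy)=d\log x\wedge d\log(1+xy)$ is not exact modulo any prime. So the use of quasi-Poisson brackets for multiplicative preprojective algebras in \cite{VdB} could not have been avoided. In dimension two the three theorems together give a complete birational answer to our question.

\begin{theorem}\label{thm-surfaces}
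A symplectic surface is birationally symplectomorphic to one induced by a finitely generated double Poisson algebra if and only if it is birationally symplectomorphic to the cotangent bundle of a smooth curve.
\end{theorem}

We do not know whether generically symplectic varieties of higher dimension induced by double Poisson algebras are always birational to cotangent bundles. We also make no claim about the singularities of $\bar X$ beyond normality.

\subsection*{Relation with work on double brackets}
Double Poisson brackets have been analysed in several special classes. Linear ones on free algebras correspond to associative algebras \cite{PV}, quadratic ones are governed by the associative Yang--Baxter equation \cite{ORS,Sch}, and commutative algebras are treated in \cite{Pow}. We are not aware of earlier restrictions on the birational geometry of the induced varieties which hold for all finitely generated algebras. Our starting point is the interpretation of the double Jacobi identity as a Rota--Baxter identity, which is due to Schedler \cite{Sch} and Goncharov--Kolesnikov \cite{GK}.

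\subsection*{Relation with projective Poisson geometry}
Smooth Poisson compactifications, subject to further conditions, are used in Kontsevich's construction of semi-formal quantizations \cite{Kon}. For character varieties, Poisson compactifications were constructed by Biswas, Lawton and Ramras \cite{BLR} and recently by Su \cite{Su}, for groups more general than $\Gl_N$. These constructions use the explicit form of the bracket. Projective Poisson surfaces were classified by Bartocci--Macr\`\i, Ingalls and Rains (see \cite{BM,Rains}), and the geometry in \S\ref{sec-surfaces} is a small part of that classification. Local exactness of a symplectic form in characteristic $p$ is the condition for the restricted structures of Bezrukavnikov and Kaledin \cite{BK}.

\subsection*{How the paper is organized}
The idea is to deform a matrix $a$ over $A$ in the directions given by $\ldb a,a\rdb$. In \S\ref{sec-matrices} we write down such a deformation $b$. In \S\ref{sec-rational} we show that $b$ is rational, and that the bracket of two determinants formed from $b$ is essentially a second derivative of a larger one. The rationality argument is a linear version of B\"uchi's theorem on prefix rewriting \cite{Bu}.

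Applying this to $d$ copies of $a$ we obtain divisors $P_d$ at infinity which are superadditive in $d$ and grow at most linearly. The key point in \S\ref{sec-divisors} is that $P_d$ is divisible by $d$. As in the regularity lemma of \cite{IQS}, the reason is that generic matrices generate a division algebra. Hence $P_d/d$ stabilizes, and its stable value defines $\bar X$. In \S\ref{sec-extend} we show that the bracket extends to $\bar X$. Section \ref{sec-modp} depends only on \S\ref{sec-gen}.

\section{Double brackets on matrices}\label{sec-matrices}
\subsection{Generalities}\label{sec-gen}
We use the conventions of \cite{VdB}. Let $B=\bigoplus_i ke_i$ be commutative semi-simple, let $A$ be a finitely generated $B$-algebra, and put $E_i(a)=ae_i\otimes e_i-e_i\otimes e_ia$. We fix a $B$-linear double bracket on $A$ whose associated triple bracket is
\begin{equation}\label{triple}
\ldb a,b,c\rdb=\lambda\sum_i E_i(c)'E_i(a)''\otimes E_i(a)'E_i(b)''\otimes E_i(b)'E_i(c)''.
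\end{equation}
Here $\lambda=0$ in the Poisson case and $\lambda=1/4$ in the quasi-Poisson case.

Put $V=M_m(A)$, with matrix units $\varepsilon_{ij}$. For $y,z\in V$ and $\phi\in V^\ast$ define
\begin{align*}
R(y\otimes z)&=\sum \ldb y_{ij},z_{uv}\rdb'\varepsilon_{uj}\otimes\ldb y_{ij},z_{uv}\rdb''\varepsilon_{iv},\\
L_{y,\phi}(z)&=(\phi\otimes 1)R(y\otimes z).
\end{align*}
We have $R_{21}=-R_{12}$. The operator $L_{y,\phi}$ acts on each column of $z$ separately, and $L_{y,\phi}(z)=0$ if $y$ or $z$ has entries in $B$. The Leibniz rules read
\begin{align}
L_{y,\phi}(zz')&=L_{y,\phi}(z)z'+L_{y,\phi(z\,-)}(z'),\label{leib1}\\
L_{yy',\phi}(z)&=yL_{y',\phi}(z)+L_{y,\phi(-\,y')}(z).\label{leib2}
\end{align}

\begin{lemmas}
We have
\begin{equation}\label{RB}
L_{y,\phi}L_{y',\phi'}(z)=L_{y,\phi L_{y',\phi'}}(z)+L_{L_{y,\phi}(y'),\phi'}(z)+u_1+u_2z+yu_3+yu_4z
\end{equation}
with $u_i\in M_m(B)$ bilinear in $\phi,\phi'$ and polynomial in $y,y',z$. If $\lambda=0$ then $u_i=0$.
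\end{lemmas}
\begin{proof}
The operator $R$ is the double bracket combined with the transposition of the row indices. The three terms of $R_{12}R_{23}-R_{23}R_{13}-R_{13}R_{12}$ permute the row indices by the same $3$-cycle. So this operator sends $y'\otimes y\otimes z$ to
\[
\sum\ldb y'_{st},y_{ij},z_{uv}\rdb\,(\varepsilon_{ut}\otimes\varepsilon_{sj}\otimes\varepsilon_{iv}).
\]
Apply $\phi'\otimes\phi\otimes 1$. The terms $R_{23}R_{13}$, $R_{12}R_{23}$ and $-R_{13}R_{12}$ give, in this order, the first three terms of \eqref{RB}. By \eqref{triple} the third tensor factor of each term of the triple bracket is one of $e_l$, $e_lz_{uv}$, $y_{ij}e_l$, $y_{ij}e_lz_{uv}$, and an entry which occurs there does not occur in the first two factors. This gives the last four terms.
\end{proof}

\subsection{An associativity property}
Put $W=V^\ast\oplus M_m(B)^4$. For $p=(\phi,u_1,\ldots,u_4)\in W$ write
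\[
p(y,z)=L_{y,\phi}(z)+u_1+u_2z+yu_3+yu_4z.
\]
This expression is linear in $p$, and affine in each of $y$ and $z$.

\begin{lemmas}\label{lem-assoc}
For $p,q\in W$ and $y,y',z\in V$ we have
\[
\bigl[p(y,q(y',z))-p(y,0)\bigr]-\bigl[q(p(y,y'),z)-q(0,z)\bigr]=r(y,z)
\]
where $r\in W$ is bilinear in $p,q$ and polynomial in $y,y',z$.
\end{lemmas}
\begin{proof}
Let $p=(\phi,u_i)$ and $q=(\phi',u_i')$. Put $\alpha=u_2+yu_4$ and $\beta=u_3'+u_4'z$. We compute modulo terms of the form $r(y,z)$. By \eqref{leib1} and \eqref{RB} the first square bracket is
\begin{multline*}
(L_{y,\phi}+\alpha)\bigl(L_{y',\phi'}(z)+u_1'+u_2'z+y'\beta\bigr)\\
\equiv L_{L_{y,\phi}(y'),\phi'}(z)+L_{y,\phi}(y')\beta+\alpha L_{y',\phi'}(z)+\alpha y'\beta.
\end{multline*}
The second one is $L_{y'',\phi'}(z)+y''\beta$ with $y''=L_{y,\phi}(y')+\alpha y'+u_1+yu_3$. By \eqref{leib2} it is congruent to the same expression.
\end{proof}

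\subsection{Deforming a matrix}\label{sec-deform}
Fix $a\in V$. The space $T=\{p(a,a)\mid p\in W\}$ is finite dimensional. Choose a finite dimensional $\Phi\subset V^\ast$ which maps onto $T^\ast$, and let $(p_i)_i$ be a basis of $W_0=\Phi\oplus M_m(B)^4$. Let $\xi_i$ be commuting variables, and put $p=\sum_i\xi_ip_i$ and $\partial_i=\partial/\partial\xi_i$. There is a unique $b\in V[[\xi]]$ with
\begin{equation}\label{defb}
b=a+p(a,b).
\end{equation}

\begin{propositions}\label{prop-leaf}
There exist $\pi^{ij}\in k[[\xi]]$ such that
\[
R(b\otimes b)=\sum_{i,j}\pi^{ij}\,\partial_ib\otimes\partial_jb.
\]
\end{propositions}
\begin{proof}
The linear operator $g(z)=z-p(a,z)+p(a,0)$ on $V[[\xi]]$ is the identity modulo $\xi$, and $g(\partial_ib)=p_i(a,b)$. Let $\Tscr$ be the $k[[\xi]]$-span of the $\partial_ib$. Lemma \ref{lem-assoc} with $y=a$, $y'=b$ gives, for all $q$ and $z$,
\begin{equation}\label{transport}
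g(q(b,z))=(q-r)(a,z)\qquad\text{for some } r\in W[[\xi]].
\end{equation}

First take $z=a$. We find $gL_{b,\psi}(a)\in T[[\xi]]$ for all $\psi\in V^\ast$. By anti-symmetry this means that $R(a\otimes b)=\sum_l g^{-1}(t_l)\otimes s_l$, where $(t_l)_l$ is a basis of $T$ and $s_l\in V[[\xi]]$. Thus for $\chi\in V^\ast[[\xi]]$ the element $L_{a,\chi}(b)$ depends only on the values $\chi(g^{-1}t_l)$. By the choice of $\Phi$, any such values are also taken by an element of $\Phi[[\xi]]$. Hence
\begin{equation}\label{span}
q(a,b)\in g\Tscr\qquad\text{for all }q\in W[[\xi]].
\end{equation}
Now \eqref{transport} with $z=b$ yields $(\psi\otimes1)R(b\otimes b)\in\Tscr$ for all $\psi\in V^\ast$.

Next let $q\in W_0$ satisfy $q(a,a)=0$. Apply Lemma \ref{lem-assoc} with $p$ and $q$ interchanged and with $(y,y',z)=(a,a,b)$. We get $q(a,b)=r(a,b)$ with $r\equiv0$ modulo $\xi$, so $q(a,b)\in(\xi)g\Tscr$ by \eqref{span}. Therefore $\Tscr/(\xi)\Tscr\r V$ is injective. By Nakayama's lemma $\Tscr$ is generated by elements which are independent modulo $\xi$, so there is a $k[[\xi]]$-linear projection $\theta:V[[\xi]]\r\Tscr$. We have seen that $1\otimes\theta$ fixes $R(b\otimes b)$. By anti-symmetry so does $\theta\otimes1$.
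\end{proof}

\section{Rationality}\label{sec-rational}
Until the end of \S\ref{sec-extend} we fix a Poisson subvariety $X\subset\Mscr(A,N)$ of dimension $n$, with bivector field $\pi$. We may assume $\pi\neq0$, so that $n\ge2$.

\subsection{Non-commutative parameters}
If $I\subset A$ is an ideal of finite codimension then so is $I^2$, and $\ldb A,I^2\rdb\subset I\otimes A+A\otimes I$. Hence the double bracket descends to the quotient of $A$ by the intersection of all such ideals. Passing to this quotient does not change $X$. So we assume that the intersection is zero.

By Procesi's theorem we may choose $a=\operatorname{diag}(a_1,\ldots,a_m)$ such that the functions $\tr(a_i)$ generate $\Oscr(X)$. Choose $I$ of finite codimension with $T\cap M_m(I)=0$, and choose $\Phi$ to vanish on $M_m(I)$. Write
\[
p_i(a,z)=y_i+L_i(z).
\]
Each $L_i$ comes from a linear operator on the space of columns $A^{\oplus m}$. By \eqref{leib1} its restriction to $I^{\oplus m}$ is right $A$-linear.

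Let $\Kscr=k\langle\!\langle\xi\rangle\!\rangle$ be the ring of power series in non-commuting variables $\xi_i$, which commute with $A$. Define $\mathbf b\in M_m(A)\langle\!\langle\xi\rangle\!\rangle$ by
\[
\mathbf b=a+\sum_i\xi_i\bigl(y_i+L_i(\mathbf b)\bigr).
\]
Let $b_d$ be the result of substituting generic $d\times d$ matrices for the $\xi_i$. We keep the letter $\xi$ for the set of their entries.

Then $b_d$ is the deformation \eqref{defb} of $a\otimes 1\in V\otimes M_d(k)=M_{md}(A)$. Indeed, the trace pairing identifies the corresponding space $W$ with $W\otimes M_d(k)$, and
\[
(p_i\otimes\zeta)(a\otimes1,z\otimes\zeta')=y_i\otimes\zeta+L_i(z)\otimes\zeta\zeta'.
\]
The space $T$ becomes $T\otimes M_d(k)$, so we may use $\Phi\otimes M_d(k)$ in \S\ref{sec-deform}. In particular Proposition \ref{prop-leaf} applies to every $b_d$.

\begin{propositions}\label{prop-rational}
We have $\mathbf b=b'+zU^{-1}z'$, where $b',z,z',U$ are matrices over the uncompleted tensor product $A\otimes\Kscr$, and $U\equiv1$ modulo $\xi$.
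\end{propositions}
\begin{proof}
Put $\hat A=A\langle\!\langle\xi\rangle\!\rangle$ and $\hat I=I\langle\!\langle\xi\rangle\!\rangle$. Call a vector or a matrix \emph{finite} if its entries are in $A\otimes\Kscr$. The operator $g=1-\sum_i\xi_iL_i$ on $\hat A^{\oplus m}$ is invertible, preserves finite vectors, and is right $\hat A$-linear on $\hat I^{\oplus m}$. So $\Nscr=g(\hat I^{\oplus m})$ is a right $\hat A$-module. Let $J$ be a linear complement to $I^{\oplus m}$ in $A^{\oplus m}$. It is finite dimensional, and since $g\equiv1$ modulo $\xi$ we have
\[
\hat A^{\oplus m}=(J\otimes\Kscr)\oplus\Nscr.
\]

Choose $z_1,\ldots,z_s\in I^{\oplus m}$ such that $J+\sum_l kz_l$ contains the standard basis vectors, as well as $Jx$ for all $x$ in a finite generating set of $A$. Let $\tilde z_l$ be the $\Nscr$-component of $z_l$. It is finite and congruent to $z_l$ modulo $\xi$. The space $J\otimes\Kscr+\sum_l\tilde z_l(A\otimes\Kscr)$ contains the standard basis and is stable under right multiplication by $A\otimes \Kscr$. So it contains all finite vectors.

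Let $z$ and $\tilde z$ be the matrices with columns $z_l$ and $\tilde z_l$. We conclude that a finite vector in $\Nscr$ has the form $\tilde zv$ with $v$ finite. If the vector vanishes modulo $\xi$ then we can take $v$ to vanish modulo $\xi$: write the vector as $\sum_i v_i\xi_i$ and decompose each $v_i$. Applying this to the columns of $g(z)-\tilde z$ gives $g(z)=\tilde zU$, with $U$ finite and $U\equiv1$ modulo $\xi$.

Finally write $\mathbf b=b'+b''$, where the columns of $b'$ are in $J\otimes\Kscr$ and those of $b''$ are in $\hat I^{\oplus m}$. Since $g(\mathbf b)$ is finite, so is $g(b'')$. Thus $g(b'')=\tilde zz'=g(zU^{-1}z')$ with $z'$ finite, and $b''=zU^{-1}z'$.
\end{proof}

\subsection{Determinants}\label{sec-det}
Evaluating a square matrix over $A$ in an $N$-dimensional representation and taking the determinant gives a function on $\Mscr(A,N)$, and hence on $X$. Let $c=(c_1,c_2)$ be a pair of generic $md\times md$ matrices and put
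\[
h_d=\det(c_1+c_2b_d)\in\Oscr(X)[[\xi]][c].
\]
Present $A$ as a quotient of a free algebra, and embed $X$ in an affine space by homogeneous generators of the corresponding ring of matrix invariants.

\begin{lemmas}\label{lem-h}
\begin{enumerate}
\item We have $h_d=F_d/G_d$ with $F_d\in\Oscr(X)\otimes k[[\xi]][c]$ and $G_d\in\Oscr(X)\otimes k[[\xi]]$, and $G_d=1$ at $\xi=0$. Both have degree at most $\nu d$ on $X$, where $\nu$ does not depend on $d$.
\item The polynomial $h_d$ is homogeneous in $c$, and one of its coefficients is $1$. Its coefficients at $\xi=0$ generate $\Oscr(X)$.
\end{enumerate}
\end{lemmas}
\begin{proof}
For (1) substitute generic matrices in Proposition \ref{prop-rational} and take
\[
G_d=\det U,\qquad F_d=\det\begin{pmatrix}U&-z'\\c_2z&c_1+c_2b'\end{pmatrix}.
\]
These matrices have size proportional to $d$, and their entries have bounded degree in the generators of $A$. For (2) note that $h_d$ specializes to $(\det c_1)^N$ at $c_2=0$, and to $\det(1+sa_i)$ at $\xi=0$, $c_1=1$ and suitable $c_2$.
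\end{proof}

Now let $d,e\ge1$. We write $\xi,c$ for the variables of $h_d$, and $\xi',c'$ for those of $h_e$. These are independent even if $d=e$. A vertical bar denotes restriction of a function of the variables of $h_{d+e}$ to the block diagonal matrices $\xi\oplus\xi'$, $c\oplus c'$. Thus $h_{d+e}|=h_dh_e$ and $G_{d+e}|=G_dG_e$. With $\pi^{ij}$ as in Proposition \ref{prop-leaf} for $b_{d+e}$, put
\[
\Delta f=-\sum_{i,j}\bigl(\pi^{ij}\partial_i\partial_jf\bigr)\big|,
\]
where $i$ runs over the entries of the lower left blocks of the generic matrices, and $j$ over the entries of the upper right blocks.

\begin{propositions}\label{prop-key}
For such $i,j$ we have $\partial_ih_{d+e}|=\partial_jh_{d+e}|=0$. Furthermore
\[
\{h_d,h_e\}\equiv\Delta h_{d+e}\mod (h_d,h_e)
\]
in the ring $(\Oscr(X)\otimes k[[\xi,\xi']])[c,c',1/G_dG_e]$.
\end{propositions}
\begin{proof}
Since $\mathbf b$ is a non-commutative series, each $\partial_lb_{d+e}|$ is concentrated in the block to which $l$ belongs. This gives the first claim. The component of $R(b_{d+e}\otimes b_{d+e})|$ in (lower left)$\,\otimes\,$(upper right) is $R(b_d\otimes b_e)$. Hence, with $Q_d=c_1+c_2b_d$,
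\[
R(Q_d\otimes Q_e)=\sum_{i,j}\bigl(\pi^{ij}\,\partial_iQ_{d+e}\otimes\partial_jQ_{d+e}\bigr)\big|.
\]
Write this tensor as $\rho'\otimes\rho''$. On $\Rep(A,N)$ formula \eqref{entries} gives
\[
\{\log h_d,\log h_e\}=\tr(Q_e^{-1}\rho'Q_d^{-1}\rho'').
\]
We also have $\partial_i\partial_j\log\det Q=\tr(Q^{-1}\partial_i\partial_jQ)-\tr(Q^{-1}\partial_iQ\,Q^{-1}\partial_jQ)$. Therefore
\[
\Delta h_{d+e}=\{h_d,h_e\}+h_e\tr\bigl(\operatorname{adj}(Q_d)(\Delta Q_{d+e})_{11}\bigr)+h_d\tr\bigl(\operatorname{adj}(Q_e)(\Delta Q_{d+e})_{22}\bigr).
\]
The two traces are $\Gl_N$-invariant. By Proposition \ref{prop-rational} their restrictions to $X$ lie in the stated ring.
\end{proof}

\section{Divisors at infinity}\label{sec-divisors}
\subsection{Generalities}\label{sec-models}
A \emph{model} is a smooth projective variety $Y$ with a birational morphism to the projective closure of $X$. Let $H$ be the pullback of the hyperplane at infinity and let $\partial Y$ be its support. The regular functions on $Y\setminus\partial Y$ are those on the normalization of $X$.

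The coefficients of $h_d$ as a polynomial in $c$ are rational functions on the regular scheme $Y\times\Spec k[[\xi]]$. Let $\Pscr_d$ be their least common polar divisor. If $\delta_d$ is a local equation for $\Pscr_d$ then
\[
f_d=\delta_dh_d
\]
is a polynomial in $c$ whose coefficients are regular and have no common factor. It defines a divisor $\Zscr_d$ on $Y\times\Spec k[[\xi]][c]$.

By Lemma \ref{lem-h}(1) we have $\Pscr_d\le\operatorname{div}(G_d)+\nu dH$. So $\Pscr_d$ contains no fibre of the projection to $\Spec k[[\xi]]$, and its restriction $P_d$ to $\xi=0$ is a divisor on $Y$ with
\begin{equation}\label{bound}
0\le P_d\le \nu dH.
\end{equation}
The coefficients of $h_d$ at $\xi=0$ are sections of $\Oscr(P_d)$. By Lemma \ref{lem-h}(2), $P_d$ is big and has support $\partial Y$. Let $Z_d$ be the generic fibre of $\Zscr_d$. It is a divisor on $Y$ over the field $\Frac k[[\xi]][c]$, and is numerically equivalent to $P_d$.

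\begin{lemmas}\label{lem-super}
We have $P_{d+e}\ge P_d+P_e$. If equality holds then locally $f_{d+e}|$ is a unit times $f_df_e$.
\end{lemmas}
\begin{proof}
On $Y\times\Spec k[[\xi,\xi']]$ the coefficients of $f_df_e$ have no common factor, by Gauss's lemma. Since $f_{d+e}|=(\delta_{d+e}|)\,h_dh_e$ is regular, the divisor $\Pscr_{d+e}|-\Pscr_d-\Pscr_e$ is effective. If it misses the closed fibre it is zero, because $Y$ is proper.
\end{proof}

Let $\mathfrak b_d\subset\Oscr_Y$ define the largest closed subscheme of $Y$ whose product with $\Spec k[[\xi]][c]$ lies in $\Zscr_d$. We say that $Y$ is \emph{$d$-free} if $\mathfrak b_d=\Oscr_Y$. This means that no $k$-point of $Y$ lies on $Z_d$. Let $\rho:Y'\r Y$ be a morphism of models. The common factors of the coefficients of $\rho^\ast f_d$ lie over exceptional divisors of $\rho$. So if $D$ is the divisorial part of $\mathfrak b_d\Oscr_{Y'}$ then
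\begin{equation}\label{pullback}
\rho^\ast P_d=P'_d+D,\qquad \mathfrak b_d\Oscr_{Y'}=\mathfrak b'_d(-D).
\end{equation}
By principalizing $\mathfrak b_d$ we obtain a $d$-free model. Any model above a $d$-free model is again $d$-free, and its divisor $P_d$ is obtained by pullback.

The divisor $Z_d$ is defined over a finitely generated field. It is therefore the generic member of an algebraic family of divisors, parametrized by an irreducible $k$-variety $\Sigma$. If $Y$ is $d$-free this family has no base points.

\begin{lemmas}\label{lem-semiample}
If $Y$ is $d$-free then a multiple of $P_d$ is base point free. It defines a birational morphism $Y\r\bar X$ onto a normal projective variety, in which the normalization of $X$ is the complement of an ample divisor.
\end{lemmas}
\begin{proof}
Let $\alpha:\Sigma\r\Pic(Y)$ send a member of the family to its class minus that of $P_d$. The class of $Z_d$ specializes to that of $P_d$, so the closure of $\alpha(\Sigma)$ contains $0$. It generates an abelian subvariety $\Gamma$, and for some $s$ the $s$-fold sum of $\alpha(\Sigma)$ is dense in $\Gamma$.

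For $y\in Y(k)$ the members missing $y$ form a dense open subset $\Sigma_y$. The $s$-fold sum of $\alpha(\Sigma_y)$ contains a dense open subset of $\Gamma$, so its $2s$-fold sum contains $0$. Thus $2sP_d$ is linearly equivalent to a divisor missing $y$. The second claim follows since $P_d$ is big with support $\partial Y$.
\end{proof}

\subsection{Divisibility}
\begin{propositions}\label{prop-div}
On every model, all coefficients of $P_d$ are divisible by $d$.
\end{propositions}
\begin{proof}
Let $E$ be a component of $P_d$ with coefficient $\ell$. Completing along $E$ gives an embedding $k(X)\subset\kappa((t))$, where $\kappa$ is the algebraic closure of $k(E)$. The resulting point of $\Mscr(A,N)$ lifts to a representation $A\r M_N(\kappa((t)))$. Indeed, the closed orbit above it is a homogeneous space under $\Gl_N$ over a $C_1$ field of characteristic zero, and such a space has a rational point \cite[III.2]{Se1}.

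Up to a unit, $\delta_d\in\kappa[[t,\xi]]$ is a distinguished polynomial in $t$ of degree $\ell$. It is coprime to $f_d$, so multiplication by $f_d$ on $\kappa[[t,\xi]][c]/(\delta_d)$ has non-zero determinant over $\kappa[[\xi]][c]$. Now substitute $\epsilon\xi$ for $\xi$ and put $\FF=\kappa(\xi,c)$. The determinant stays non-zero. So $h_d\in\Frac\FF[[t,\epsilon]]$ has as its reduced denominator a distinguished polynomial of degree $\ell$.

By Amitsur's theorem \cite{Pr} the generic $d\times d$ matrices $\xi_i$ and the blocks of $c_1,c_2$ generate over $\kappa$ a division algebra $\DD\subset M_d(\FF)$ of degree $d$ over its centre $\FF_0$. By Proposition \ref{prop-rational}, $h_d$ is the reduced norm of a square matrix $Q$ over $\DD\otimes_{\FF_0}\Frac\FF_0[[t,\epsilon]]$. In particular $h_d\in\Frac\FF_0[[t,\epsilon]]$. Coprime distinguished polynomials remain coprime over $\FF$, so
\[
\ell=\sum_q \deg(q)\max(0,-\ord_qh_d),
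\]
where $q$ runs over the irreducible distinguished polynomials in $\FF_0[[\epsilon]][t]$.

It remains to show that $d$ divides $\deg(q)\ord_qh_d$. Let $\Oscr_q$ be the localization of $\FF_0[[t,\epsilon]]$ at $(q)$. Multiplying $Q$ by a power of $q$ changes $\ord_qh_d$ by a multiple of $d$. So we may assume that $Q$ has entries in $\DD\otimes_{\FF_0}\Oscr_q$. As an $\Oscr_q$-linear map on column vectors it has determinant $h_d^d$. Its cokernel therefore has dimension $d\deg(q)\ord_qh_d$ over $\FF_0((\epsilon))$. But this cokernel is a right vector space over the division algebra $\DD((\epsilon))$, so its dimension is divisible by $d^2$.
\end{proof}

\subsection{Stabilization}
We use the following form of the negativity lemma \cite[Lemma 3.39]{KM}. If a Cartier divisor $D$ is nef relative to a proper birational morphism of normal varieties, and its pushforward is $\le0$, then $D\le0$.

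\begin{propositions}\label{prop-stable}
There exist $d$ and a model $Y$ such that for all $e\ge1$ the model $Y$ is $de$-free and $P_{de}=eP_d$.
\end{propositions}
\begin{proof}
On a $d$-free model $P_d/d$ is nef and big, and it is integral by Proposition \ref{prop-div}. So $(P_d/d)^n$ is a positive integer, which does not depend on the $d$-free model. By \eqref{bound} it is at most $\nu^nH^n$. Choose $d$ for which it is maximal. Let $Y$ be $d$-free and let $\bar X$ be as in Lemma \ref{lem-semiample}.

Given $e$, let $\rho:Y'\r Y$ be a $de$-free model. The divisor $D'=P'_{de}-eP'_d$ is effective by Lemma \ref{lem-super}. Since $P'_{de}$ and $P'_d$ are nef,
\[
0\ge (P'_{de})^n-(eP'_d)^n=\sum_{i=0}^{n-1} D'\cdot(P'_{de})^i(eP'_d)^{n-1-i}\ge D'\cdot(eP'_d)^{n-1}.
\]
Hence $D'$ is exceptional over $\bar X$. It is also nef over $\bar X$, so $D'=0$. Pushing forward gives $P_{de}=eP_d$ on $Y$, and then $\rho^\ast P_{de}=P'_{de}$. By \eqref{pullback} it follows that $Y$ is $de$-free.
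\end{proof}

\section{Extending the bracket}\label{sec-extend}
We fix $d$ and $Y$ as in Proposition \ref{prop-stable}. After blowing up we may assume that the components of $\partial Y$ are smooth. From now on we only use indices divisible by $d$, and we renumber so that $d=1$. Put $P=P_1$ and $Z=Z_1$, and let $Y\r\bar X$ be the morphism of Lemma \ref{lem-semiample}. We write $\eta$ for the variables $(\xi,c)$.

Let $Z^{(1)},Z^{(2)},\ldots$ be copies of $Z$ in independent variables $\eta^{(1)},\eta^{(2)},\ldots$. They are independent generic members of a family without base points. So they meet each other, and every subvariety defined over $k$, in the expected dimension.

\subsection{A Poisson subring}\label{sec-subring}
Fix $y\in Y(k)$ and let $\Oscr$ be the completed local ring of $Y$ at $y$. As $Y$ is $d$-free for all $d$, the series $f_d\in\Oscr[[\eta]]$ is non-zero modulo the maximal ideal of $\Oscr$. After a linear change of the variables $\eta$ it is a unit times a Weierstrass polynomial $w_d\in\Oscr[[\eta_2,\eta_3,\ldots]][\eta_1]$. Let $\Lambda\subset\Oscr$ be the closed $k$-subalgebra generated by the coefficients of all the series $w_d$.

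\begin{propositions}\label{prop-Lambda}
We have $\{\Lambda,\Lambda\}\subset\Lambda$ and $k(X)\subset\Frac\Lambda$.
\end{propositions}
\begin{proof}
Choose $0\neq\tau\in\Oscr_{Y,y}$ such that $\tau\pi$ is regular at $y$ and $\Oscr(X)\subset\Oscr_{Y,y}[1/\tau]$. By Lemma \ref{lem-super} we have $w_{d+e}|=uw_dw_e$ for a unit $u\in\Oscr[[\eta,\eta']]$. We claim that
\begin{equation}\label{local}
\tau\bigl(u\{w_d,w_e\}-\Delta w_{d+e}\bigr)\in(w_d,w_e)\subset\Oscr[[\eta,\eta']].
\end{equation}
We have $w_d=\gamma_dh_d$, where $\gamma_d$ becomes a unit when $\tau$ and $G_d$ are inverted. Moreover $\gamma_{d+e}|=u\gamma_d\gamma_e$. After inverting $\tau$, $G_d$ and $G_e$ we find modulo $(w_d,w_e)$
\[
\{w_d,w_e\}\equiv\gamma_d\gamma_e\{h_d,h_e\},\qquad \Delta w_{d+e}\equiv(\gamma_{d+e}|)\,\Delta h_{d+e}.
\]
The second congruence uses the vanishing of the first derivatives in Proposition \ref{prop-key}. By the same proposition, \eqref{local} holds after this localization.

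The ring $\Oscr[[\eta,\eta']]/(w_d,w_e)$ is free over $(\Oscr[[\eta]]/(w_d))[[\eta'_2,\eta_3',\ldots]]$, by Weierstrass division. A non-zero element of $\Oscr[[\xi]]$ is coprime to $w_d$, because the coefficients of $f_d$ in $c$ have no common factor. So it is not a zero divisor modulo $(w_d,w_e)$. The same holds for $\Oscr[[\xi']]$. This proves \eqref{local}.

As $\Lambda$ is closed, Weierstrass division by $w_d$ or $w_e$ preserves $\Lambda[[\eta,\eta']]$. Hence this ring contains $u$, $u^{-1}$ and the remainder $r$ of $u^{-1}\Delta w_{d+e}$ on division by $w_d$ and $w_e$. Since $w_d$ and $w_e$ are monic, $\tau\{w_d,w_e\}$ has degree less than $\deg w_d$ in $\eta_1$, and less than $\deg w_e$ in $\eta'_1$. By \eqref{local} and uniqueness of the remainder we get $\{w_d,w_e\}=r$. So the brackets of the generators of $\Lambda$ lie in $\Lambda$. The first claim follows, since $\tau\pi$ is continuous and $\tau\Lambda$ is closed by the Artin--Rees lemma.

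The part of $w_d$ of lowest degree in $c$ is $\gamma h_d$, for some non-zero $\gamma\in\Oscr[[\xi]]$. One coefficient of $h_d$ is $1$, so $\gamma\in\Lambda[[\xi]]$. Comparing the terms of lowest degree in $\xi$ shows that the coefficients of $h_d$ at $\xi=0$ lie in $\Frac\Lambda$. They generate $\Oscr(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
The bracket extends to the normalization of $X$ by \cite{Kal}. Since $\bar X$ is normal, it is enough to show that $\pi$ has no pole along any component $E$ of $\partial Y$ with $E\cdot P^{n-1}>0$.

Put $S=k[[\eta^{(1)},\ldots,\eta^{(n-1)}]]$. Over $\Frac S$ the intersection $E\cap Z^{(1)}\cap\cdots\cap Z^{(n-1)}$ is finite and non-empty. Pick one of its points. The closure of that point in $E\times\Spec S$ meets the closed fibre in some $y\in E(k)$. We apply \S\ref{sec-subring} at this point $y$. Let $t$ be a local equation for $E$ and put $\bar\Oscr=\Oscr/(t)$.

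\begin{lemmas}\label{lem-separate}
A derivation $v$ of $\bar\Oscr$ which vanishes on the image of $\Lambda$ is zero.
\end{lemmas}
\begin{proof}
The chosen point is a prime $\mathfrak p$ in the local ring of $E\times\Spec S$ at $y$. It is minimal over the equations of the $Z^{(i)}$, and its residue field is finite over $\Frac S$. Let $\mathfrak q$ be a minimal prime over $\mathfrak p$ in the completion $\bar\Oscr[[\eta^{(1)},\ldots,\eta^{(n-1)}]]$. It contracts to $\mathfrak p$, and it is minimal over the ideal $\mathfrak a$ generated by the $w_1(\eta^{(i)})$. The quotient by $\mathfrak a$ is torsion free over $\bar\Oscr$, by Weierstrass division. Hence $\mathfrak q\cap\bar\Oscr=0$.

Let $v$ act on the coefficients of power series. It kills $S$ and the generators of $\mathfrak a$. In characteristic zero a derivation preserving an ideal preserves its minimal primes, so $v(\mathfrak q)\subset\mathfrak q$. Every $x\in\Oscr_{E,y}$ is algebraic over $S$ modulo $\mathfrak q$. Thus $v(x)\in\mathfrak q\cap\bar\Oscr=0$, and $v=0$ by continuity.
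\end{proof}

Complete $t$ to local coordinates $t,x_2,\ldots,x_n$. Expand $\pi$ in powers of $t$, using the frame $t\partial_t,\partial_{x_2},\ldots,\partial_{x_n}$:
\[
\pi=t^{-l}(t\partial_t\wedge v+\beta)+\text{terms of higher order in $t$}.
\]
Here $v$ is a rational vector field and $\beta$ is a rational bivector field on $E$, and they are not both zero. If $l\le0$ we are done, so assume $l\ge1$.

Brackets of elements of $\Lambda$ have no pole, so $\beta$ vanishes on the image of $\Lambda$. By Lemma \ref{lem-separate} the differentials of this image span the cotangent space over $\Frac\bar\Oscr$. Hence $\beta=0$ and $v\ne0$. By the same lemma there is $x\in\Lambda$ whose image in $\bar\Oscr$ is not killed by $v$.

If $x'\in\Lambda$ has order $j>0$ along $E$, then $\{x',x\}\in\Lambda$ has order exactly $j-l$. We can repeat this, and no element of $\Lambda$ has negative order. So $l$ divides the order of every non-zero element of $\Lambda$. Since $t\in\Frac\Lambda$ we get $l=1$. Together with $\beta=0$ this says that $\pi$ has no pole along $E$. \qed

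\subsection{Two-forms and rational curves}
\begin{propositions}\label{prop-forms}
If $\sigma$ is a regular $2$-form on the smooth locus of $\bar X$, then $\langle\sigma,\pi\rangle=0$.
\end{propositions}
\begin{proof}
The function $\langle\sigma,\pi\rangle$ is constant, as $\bar X$ is normal and projective. We work on $Y$ over an algebraically closed field over which $Z^{(1)},\ldots,Z^{(n)}$ are defined. Write $f^{(l)}$ for their local equations.

The curves $C_j=\bigcap_{l\ne j}Z^{(l)}$ miss every divisor $E$ contracted by $Y\r\bar X$, because $E\cdot P^{n-1}=0$. So $\sigma$ is regular along them. The finite scheme $\Gamma=\bigcap_lZ^{(l)}$ has length $P^n>0$, and it misses every proper closed subset defined over $k$. It also misses the zeros of each $G_1(\xi^{(l)})$, since these meet $Z^{(l)}$ in codimension two.

Fix $i<j$ and use \S\ref{sec-det} with $d=e=1$, in the variables $\eta^{(i)}$ and $\eta^{(j)}$. Put $\psi=\Delta\log f_2$. This is a locally defined rational function, and a different local equation $f_2$ changes it by a regular function. By Proposition \ref{prop-key} the first derivatives of $\log f_2$ in the off-diagonal directions restrict to those of $\log\delta_2$. They are therefore regular, since $f_2|$ and $\delta_2|$ are coprime. So $\psi$ differs from $\Delta f_2/(f_2|)$ by a regular function. By Lemma \ref{lem-super} it follows that $f^{(i)}f^{(j)}\psi$ is regular. Consider
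\[
\theta_{ij}=\psi\,\sigma\wedge\bigwedge_{l\ne i,j}d\log f^{(l)}.
\]
Near $C_j$ this is a local section of $K_Y(\sum_lZ^{(l)})$. A change of local equations alters it by forms each of which has no pole along some $Z^{(l)}$ with $l\ne j$. So it restricts to a global section of $K_Y(\sum_lZ^{(l)})|_{C_j}=\omega_{C_j}(Z^{(j)})$. By the residue theorem on $C_j$, the sum of the Grothendieck residues of $\theta_{ij}$ at the points of $\Gamma$ is zero.

By Proposition \ref{prop-key} these residues do not change if we replace $\psi$ by $\{\log f^{(i)},\log f^{(j)}\}$. After this replacement
\[
\sum_{i<j}(-1)^{i+j-1}\theta_{ij}=\langle\sigma,\pi\rangle\,d\log f^{(1)}\wedge\cdots\wedge d\log f^{(n)}.
\]
The residues of the right hand side add up to $\langle\sigma,\pi\rangle P^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniruled}]
Let $D\ge0$ be the divisor of the anticanonical section $\pi^{n/2}$ on $\bar X$. If $D=0$ then $\sigma=\pi^{-1}$ contradicts Proposition \ref{prop-forms}. So $D\ne0$. A general complete intersection curve in $\bar X$ lies in the locus over which $Y\r\bar X$ is an isomorphism. These curves give a covering family on $Y$ on which $K_Y$ has negative degree. By \cite{MM}, $Y$ is uniruled.
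\end{proof}

\section{Reduction modulo primes}\label{sec-modp}
\subsection{Generalities}
Let $\omega$ be a closed rational differential form on a variety. We call $\omega$ \emph{exact modulo almost all primes} if the variety and the form can be spread out over a finitely generated subring $k_0\subset k$ so that the reduction of $\omega$ at every maximal ideal is the differential of a rational form.

Over a finite field a closed rational form is exact if and only if the Cartier operator kills it. This operator commutes with \'etale pullback and with completion. So the property can be tested on a generically finite cover. It also holds if $\omega$ has a formal primitive with coefficients in $k_0$, in local coordinates at a smooth point.

In this section $\lambda=0$, and we may take $B=k$.

\subsection{A cyclic identity}
For $x_0\in V^\ast$ put
\[
m_s(v_1,\ldots,v_s)=x_0L_{v_1,x_0}\cdots L_{v_{s-1},x_0}(v_s).
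\]
\begin{lemmas}\label{lem-cyclic}
For $s\ge2$ the sum of $m_s$ over the cyclic permutations of its arguments is zero.
\end{lemmas}
\begin{proof}
We have $m_s=x_0^{\otimes s}R_{1s}\cdots R_{s-1,s}$. So it suffices to prove $\sum_jS_j=0$, where $S_j=R_{j+1,j}R_{j+2,j}\cdots R_{j-1,j}$ with indices modulo $s$. For $s=2$ this is anti-symmetry.

For $s>2$ let $S'_j$ and $S''_j$ be the analogous products in which the index $s$, respectively $s-1$, is omitted. For $j\le s-2$ the double Jacobi identity reads
\[
R_{s-1,j}R_{sj}=R_{s,s-1}R_{s-1,j}+R_{sj}R_{s-1,s}.
\]
Thus $S_j=R_{s,s-1}S'_j+S''_jR_{s-1,s}$. Also $S_{s-1}=R_{s,s-1}S'_{s-1}$ and $S_s=S''_sR_{s-1,s}$. The claim follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-modp}}
We first reduce to simple representations. Suppose the general point of $X$ is a sum of simple representations of dimensions $N_i$, with multiplicities $n_i$. The direct sum map $\prod_i\Mscr(A,N_i)\r\Mscr(A,N)$ with these multiplicities is quasi-finite. It is Poisson if the $i$'th bracket is divided by $n_i$, as one checks on traces. Choose a component $X'$ of the preimage of $X$ which dominates $X$, and whose general point is a tuple of simple representations. It is a generically symplectic Poisson subvariety. Its general tangent space is the image of the product bivector, so it is a direct sum of subspaces tangent to the factors. Hence $X'$ is a product of points and of generically symplectic Poisson subvarieties of the factors. It suffices to treat these.

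So let $x_0$ be a simple representation lying over a point where $X$ is smooth and symplectic. Take $V=M_N(A)$. We regard a representation $x$ as the element $q\mapsto\sum_{ij}x(q_{ij})_{ij}$ of $V^\ast$. In this way $\Oscr(\Rep(A,N))$ is a quotient of the symmetric algebra of $V$, and \eqref{entries} becomes
\[
\{q,q'\}(x)=xL_{q,x}(q').
\]

Let $A_0$ be a finite dimensional generating subspace of $A$, and let $(v_i)_i$ be a basis of $V_0=M_N(A_0)$. Put
\[
p=\sum_i\xi_iv_i,\qquad g=1-L_{p,x_0},\qquad x=x_0g^{-1}\in V^\ast[[\xi]].
\]
By \eqref{RB} we have $L_{q,x}g=L_{q-L_{q,x}(p),x_0}$. For $v\in V[[\xi]]$ let $\tilde v$ be the unique solution of $\tilde v-L_{\tilde v,x}(p)=v$. Then
\begin{equation}\label{tilde}
L_{\tilde v,x}=L_{v,x_0}g^{-1},\qquad \tilde v=v+L_{v,x_0}g^{-1}(p).
\end{equation}
For $v\in V_0$ the derivative of $x$ in the direction $v$ is therefore $\partial_vx=xL_{\tilde v,x}$. This is the Hamiltonian vector of $\tilde v$ at $x$. It follows that the values at $x$ of the equations of $\Rep(A,N)$ generate a proper ideal of $k[[\xi]]$ which is stable under differentiation. Such an ideal is zero. So $x$ is a formal family of representations.

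Define a formal $2$-form on $V_0$ by $\Omega(v,v')=\{\tilde v,\tilde v'\}(x)$. Expanding \eqref{tilde} gives
\[
\Omega(v,v')=\sum_s\sum_{i<j}m_s(p,\ldots,p,v,p,\ldots,p,v',p,\ldots,p),
\]
with $v$ in place $i$ and $v'$ in place $j$. For a word $w=w_1\cdots w_s$ put $m(w)=m_s(v_{w_1},\ldots,v_{w_s})$ and $\xi^w=\xi_{w_1}\cdots\xi_{w_s}$. Since $\Omega$ is skew,
\[
\Omega=\frac12\sum_wm(w)\beta(w),\qquad \beta(w)=\xi^w\sum_{i<j}d\log\xi_{w_i}\wedge d\log\xi_{w_j}.
\]
For a letter $l$ we have $\beta(lw)-\beta(wl)=2\,d\xi_l\wedge d\xi^w$. By Lemma \ref{lem-cyclic} the $m(w)$ add up to zero over each rotation class of words of length at least two. Hence $\Omega$ has a primitive whose coefficients are integral combinations of the $m(w)$.

It remains to relate $\Omega$ to the symplectic form $\omega$ of $X$. For $u\in M_N(k)$ put $\mu_u=x(pu)-x_0(up)$. By \eqref{tilde} and Lemma \ref{lem-cyclic} we have $x(\tilde v)=x_0(v)$, and by \eqref{leib2} we have $\widetilde{uv}=u\tilde v$. So
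\[
\partial_v\mu_u=x(vu)+xL_{\tilde v,x}(pu)-x_0(uv)=x(\tilde vu-u\tilde v).
\]
Up to sign, this is the derivative of the function $\tilde v$ along conjugation by the transpose of $u$. In particular $\mu_1=0$. As $x_0$ is simple, the $\mu_u$ for $u$ in a basis of the traceless matrices have independent differentials at $0$. So the equations $\mu_u=0$ define a smooth formal subscheme $S$ of $V_0$.

If $v$ is a vector field on $S$ then the covector $\tilde v$ vanishes on the orbit directions. Near $x_0$ the map $\Rep(A,N)\r\Mscr(A,N)$ is a principal $\operatorname{PGl}_N$-bundle. So $\tilde v$ is the pullback of a covector on $\Mscr(A,N)$, and the image of $v$ is the corresponding Hamiltonian vector. The argument with differential ideals used above shows that $S$ maps into $X$. The pullback of $\omega$ to $S$ is $\pm\Omega|_S$. Finally $S\r X$ is a submersion, since $V_0$ spans the cotangent space of $\Rep(A,N)$ at $x_0$.

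Let $k_0$ be a finitely generated ring containing the coefficients of the $v_i$ and of the double brackets of the generators of $A$, and the entries of the generators in the representation $x_0$. Then the $m(w)$ lie in $k_0$. So do the coefficients of the matrix entries of $x$, and those of $\mu_u$ for $u$ a matrix unit. After adjoining finitely many elements to $k_0$, the formal implicit function theorem gives a section of $S\r X$ over $k_0$. Pulling back the primitive of $\Omega$ gives a formal primitive of $\omega$ with coefficients in $k_0$. \qed

\section{Surfaces}\label{sec-surfaces}
\subsection{Residues}
Let $X$ be a generically symplectic surface induced by $A$, with symplectic form $\omega$. Let $Y_0$ be the minimal resolution of $\bar X$. The divisor of $\omega$ on $Y_0$ is nef over $\bar X$, and its pushforward is $\le0$ by Theorem \ref{thm-main}. By the negativity lemma $\omega$ has no zeros on $Y_0$. If $Y_0=\PP^2$ we blow up a pole of $\omega$, which preserves this property.

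\begin{lemmas}\label{lem-residue}
Assume that $\omega$ has a simple pole along a curve in $Y_0$ with normalization $C'$, and let $\rho$ be the residue. Then $C'$ has genus at most one. If $A$ is double Poisson then $(C',\rho)\cong(\PP^1,dz)$.
\end{lemmas}
\begin{proof}
By adjunction $\rho$ has no zeros on $C'$. So either $C'$ is elliptic and $\rho$ is regular, or $C'=\PP^1$ and, in a suitable coordinate, $\rho$ is $dz$ or a non-zero multiple of $dz/z$.

The residue of an exact form is exact. So in the double Poisson case $\rho$ is exact modulo almost all primes, by Theorem \ref{thm-modp}. This excludes $dz/z$. In the elliptic case specialization would give an elliptic curve over a number field which is supersingular at almost all primes. No such curve exists, by Deuring's criterion if it has complex multiplication and by \cite[Chapter IV]{Se2} otherwise.
\end{proof}

\subsection{The classification}
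\begin{proof}[Proof of Theorem \ref{thm-surfaces}]
Let $A$ be double Poisson. By Theorem \ref{thm-uniruled} there is a morphism from $Y_0$ to a curve $C$ with generic fibre $\PP^1$. The polar divisor of $\omega$ has degree two on that fibre.

If it is a double point, choose a fibre coordinate $u$ which is infinite there. Then $\omega=du\wedge\alpha=d(u\alpha)$ for a rational $1$-form $\alpha$ on $C$. So $u\alpha$ identifies $X$ birationally with $T^\ast C$.

Otherwise Lemma \ref{lem-residue} applies to a horizontal component $C'$ of the polar divisor. Over $k(C')=k(z)$ choose a fibre coordinate $u$ with its zero and its pole at the two poles of $\omega$. After possibly changing the sign of $z$ we have
\[
\omega=dz\wedge du/u=d(z\,du/u).
\]
If $C'=C$ this identifies $X$ birationally with the cotangent bundle of the $u$-line. If $C'\r C$ has degree two, we can choose $u$ so that the covering involution sends it to $u^{-1}$. The involution preserves $\omega$, so after a translation it sends $z$ to $-z$. Then $k(X)$ is generated by $s=u+u^{-1}$ and $w=z/(u-u^{-1})$, and $\omega=d(w\,ds)$.

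Conversely let $C$ be a smooth affine curve and put $A_C=\Oscr(C)$. The tensor algebra over $A_C$ of $\Der(A_C,A_C\otimes A_C)$ is finitely generated. It is bi-symplectic by \cite[Theorem 5.1.1]{CBEG}, and hence double Poisson by \cite[Appendix A]{VdB}. Its space of one-dimensional representations is $T^\ast C$ with the canonical symplectic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
If $f$ is constant use $\ldb x,y\rdb=f\otimes1$ on the free algebra, with $\ldb x,x\rdb=\ldb y,y\rdb=0$. If $\deg f=1$, an affine change of coordinates turns \eqref{plane} into the linear bracket of the non-abelian two-dimensional Lie algebra. This Lie algebra underlies an associative algebra, so the bracket is induced by a linear double Poisson bracket \cite{PV}.

In general $dx\wedge dy/f$ has a simple pole along $f=0$. For $\deg f=2$ the residue is a non-zero multiple of $dz/z$. For $\deg f=3$ it is a non-zero regular form on an elliptic curve. As in the proof of Lemma \ref{lem-residue}, Theorem \ref{thm-modp} excludes both cases for double Poisson algebras. For $\deg f\ge4$ the curve has genus at least three, so it appears on every smooth projective model of the plane. This contradicts the first claim of Lemma \ref{lem-residue}, which also holds for double quasi-Poisson algebras.
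\end{proof}

\end{document}
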